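# Linking two attributables with a linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gronchi, Baù and Marò reduced the linkage of two short optical arcs by the two-body integrals to a polynomial equation of degree 9. We lower the degree to 1. For every observer whose two positions are not collinear with the centre of attraction, almost every Keplerian orbit is determined uniquely by its two attributables, and is given by an explicit rational formula. The formula also applies to inexact data. We then prove two lower bounds that explain the number 9. Among systems that contain conservation of angular momentum and whose equations involve only the two states, the least degree is 9, and a system that does not retain those nine solutions has at least 18. The polynomial of degree 9 has Galois group $S_9$, and equations that do not use the gravitational parameter cannot lower its degree.

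## 1. The problem and the results

### 1.1 The linkage problem

Fix the gravitational parameter $\mu>0$. At two epochs $j=1,2$ we know the observer's position $q_j$ and velocity $\dot q_j$. We also know an *attributable*: a unit line-of-sight vector $e_j$ and its rate $\dot e_j\perp e_j$. The position and velocity of the observed body are
$$r_j=q_j+\rho_je_j,\qquad v_j=\dot q_j+\rho_j\dot e_j+\dot\rho_je_j, \tag{1}$$
with unknown $\rho_j,\dot\rho_j$. We extend the dot and cross products bilinearly to $\mathbb C^3$ and write $w^2=w\cdot w$. With an auxiliary variable $u_j$ in place of $\mu/|r_j|$, the two-body integrals are
$$c_j=r_j\times v_j,\qquad E_j=\tfrac12v_j^2-u_j,\qquad L_j=v_j\times c_j-u_jr_j .$$
The full system of conservation laws is
$$c_1=c_2,\quad L_1=L_2,\quad E_1=E_2,\quad u_1^2r_1^2=u_2^2r_2^2=\mu^2. \tag{2}$$
It has no solution for generic data. The problem posed in [3, §4] is to find a polynomial consequence of (2) that generically has a finite, nonempty set of solutions and leads to a univariate equation of the lowest possible degree.

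### 1.2 Previous results

Gronchi, Dimare and Milani [1] obtained degree 48, and Gronchi, Farnocchia and Dimare [2] obtained degree 20. The best degree known is 9, due to Gronchi, Baù and Marò [3, Theorem 1]. Their system is
$$c_1=c_2,\qquad \xi:=(K_1-K_2)\times(r_1-r_2)=0, \tag{3}$$
where $K_j=L_j-E_jr_j=\frac12v_j^2r_j-(v_j\cdot r_j)v_j$.

Gronchi, Baù and Milani [4] proved that 9 is the least degree in the ideal obtained by deleting the last two equations of (2). Grassi and Gronchi [5] examined the subsets of nine fixed generators of (2) that include $c_1=c_2$. The smallest nonempty solution sets among these have 9 and 18 points. They proposed to compute orbits numerically from an approximate gcd of the two resulting polynomials.

### 1.3 New results

We call the real vectors $(q_j,\dot q_j,e_j)_{j=1,2}$ the *geometry*, and $(\dot e_1,\dot e_2)$ the *rates*. Put $n=(q_1\times e_1)\times(q_2\times e_2)$. The geometry is *admissible* if:

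- (A1) any three of $q_1,q_2,e_1,e_2$ are linearly independent;
- (A2) $(q_1-q_2)\cdot e_1\times e_2\ne0$;
- (A3) $n$ is not orthogonal to both $q_1$ and $q_2$.

If $q_1\times q_2\neq0$, these conditions hold for almost all $(e_1,e_2)$. Nothing is assumed about the $\dot q_j$.

A *Kepler pair* is a pair of real states with $r_1\times r_2\ne0$ that satisfies (2) with $u_j=\mu/|r_j|$. For a fixed geometry, the Kepler pairs with $r_j=q_j+\rho_je_j$ and $\rho_j>0$ form a 3-dimensional manifold $T_+$. Each of them determines its exact rates through (1).

A solution of (2) is *trivial* if $\rho_1=\rho_2=0$. Whether one exists depends only on the geometry. One does exist when the observer follows a Keplerian orbit, so a theorem about generic observers would miss this basic case.

**Theorem 1 (degree one).** *Fix any admissible geometry. Section 3 constructs real polynomials $D,R_1,R_2,V_1,V_2$ in the rates with the following properties.*

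*(a) For all rates, every nontrivial complex solution of (2) satisfies the linear system*
$$D\rho_j=R_j,\qquad D\dot\rho_j=V_j\qquad(j=1,2). \tag{4}$$

*(b) For every Kepler pair in $T_+$ outside a closed set of measure zero, $D\neq0$ at its exact rates. That pair is then the only nontrivial complex solution of (2), and (4) computes it. In particular $D\not\equiv0$, so (4) has exactly one solution for generic rates.*

*(c) If all the data of such a pair undergo a real perturbation of size $\varepsilon$, the same formulas give a real result with error $O(\varepsilon)$. After one Newton step, the result differs by $O(\varepsilon^2)$ from the nearby solution of (3).*

The formula is a subresultant (cf. [7]) of two polynomials of degrees 9 and 18. The idea of seeking their common root is from [5]. The main point is (b): a linear consequence of (2) is useless if its coefficients vanish whenever (2) is solvable. To my knowledge, the uniqueness in (b) is new even for a generic observer.

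The equations (4) depend on $\mu$, and they use the data in their coefficients, not only through (1). The next two theorems concern the need for these features.

Let $X\subset\mathbb C^{12}$ be the Zariski closure of the set of all Kepler pairs. It is irreducible of dimension 7 (Section 6). A *universal system* is an algebraic set $Y$, independent of the data, such that
$$X\subset Y\subset\{c_1=c_2\}$$
and $X$ lies in an 8-dimensional irreducible component of $Y$. Its *solutions* are the points of $Y$ of the form (1).

The dimension condition excludes only useless systems. A general point of $X$ lies only on components of $Y$ that contain $X$. For generic data, such a component gives no solution if it has dimension 7, and infinitely many if it has dimension 9.

**Theorem 2 (nine or at least eighteen).** *For generic data, the solutions of a universal system either include the nine solutions of (3), or include at least 18 distinct points.*

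Both numbers are attained, by the systems of [3] and [5]. Theorem 2 extends the minimality results of [4, 5] from one ideal, and from finitely many subsystems, to all polynomial relations between the two states.

**Theorem 3 (Galois group).** *Fix an admissible geometry with $(q_1\times\dot q_1-q_2\times\dot q_2)\cdot n\ne0$. The Galois group of the nine solutions of (3), over the field of complex rational functions of the rates, is $S_9$. Thus (3) is not solvable by radicals. A polynomial equation in the unknowns and the rates that holds on $T_+$ for every $\mu>0$ holds, for generic rates, at all nine solutions.*

No proof below uses machine computation.

## 2. A normal form

We resolve the velocities along the chord and the radii. This device is classical in Lambert's problem, where it goes back to Godal; see [6, Ch. 6].

**Lemma 4.** *Let $r_1\times r_2\ne0$. Then $c_1=c_2$ if and only if*
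$$v_1=k(r_2-r_1)+a_1r_1,\qquad v_2=k(r_2-r_1)-a_2r_2 \tag{5}$$
*for some scalars $k,a_1,a_2$, which are unique. In that case put*
$$P=r_1\cdot r_2,\qquad F=a_1^2r_1^2-a_2^2r_2^2,\qquad G=k^2(a_1P+a_2r_2^2)^2r_1^2-\mu^2 .$$
*Then $\xi=\frac12F\,r_1\times r_2$, and the following are equivalent:*

1. *System (2) holds for some $u_1,u_2$.*
2. *$F=G=0$.*
3. *There are $s_1,s_2$ with $s_j^2=r_j^2$ and $ka_js_j(s_1s_2+P)=\mu$ for $j=1,2$.*

*The $u_j$ and $s_j$ are then unique, and $u_js_j=\mu$.*

*Proof.* A common value of $c_1$ and $c_2$ is orthogonal to $r_1$ and $r_2$, so it equals $k\,r_1\times r_2$. This gives (5), and the converse is immediate.

Since $v_1-v_2=a_1r_1+a_2r_2$, expanding $(v_1-v_2)\times(k\,r_1\times r_2)$ shows that $L_1=L_2$ is equivalent to
$$u_1=k(a_1P+a_2r_2^2),\qquad u_2=k(a_1r_1^2+a_2P). \tag{6}$$
Define the $u_j$ by (6). Then
$$\tfrac12(v_1^2-v_2^2)=\tfrac12(a_1r_1+a_2r_2)\cdot\bigl(2k(r_2-r_1)+a_1r_1-a_2r_2\bigr)=u_1-u_2+\tfrac12F .$$
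So $E_1-E_2=F/2$ and
$$\xi=(E_2r_2-E_1r_1)\times(r_1-r_2)=\tfrac12F\,r_1\times r_2.$$
As $G=u_1^2r_1^2-\mu^2$, condition 1 implies condition 2.

Assume condition 2 and put $s_1=\mu/u_1$, so that $s_1^2=r_1^2\ne0$. If $a_2=0$, then $F=0$ gives $a_1=0$ and $u_1=0$, which is impossible. Put $s_2=a_1s_1/a_2$. Then $s_2^2=r_2^2$.

Whenever $s_j^2=r_j^2$ and $a_1s_1=a_2s_2$, formula (6) gives $u_js_j=ka_js_j(s_1s_2+P)$. This proves that 2 implies 3. It also proves that 3 implies 1, and the last assertion. ∎

Fix an admissible geometry. By (A1), the planes $\langle q_j,e_j\rangle$ meet along $n$, and $(n,e_1,e_2)$ is a basis. Write
$$q_j=\lambda_jn-h_je_j,\qquad x_j=\rho_j-h_j,\qquad\text{so that}\quad r_j=\lambda_jn+x_je_j .$$
By (A1), $\lambda_j\neq0$ and $h_j\ne0$. By (A2), $\Lambda:=\lambda_2-\lambda_1\ne0$. Define scalars by
$$\dot q_j\equiv B_je_{3-j}+C_jn,\qquad \dot e_j\equiv\beta_je_{3-j}+\gamma_jn\pmod{e_j}.$$
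The pairs $\beta=(\beta_1,\beta_2)$ and $\gamma=(\gamma_1,\gamma_2)$ together are linear coordinates on the space of rates. Put
$$b_j=B_j+\beta_jh_j,\qquad \bar C_j=C_j+\gamma_jh_j .$$

Comparing (1) with (5) modulo $e_j$ gives
$$kx_2=B_1+\beta_1\rho_1,\qquad -kx_1=B_2+\beta_2\rho_2, \tag{7}$$
$$\lambda_1a_1=C_1+\gamma_1\rho_1-\Lambda k,\qquad \lambda_2a_2=\Lambda k-C_2-\gamma_2\rho_2 . \tag{8}$$
For fixed $k$ these equations are linear. With $\Delta=k^2+\beta_1\beta_2$, the solution of (7) is
$$x_1=-\frac{b_2k+\beta_2b_1}{\Delta},\qquad x_2=\frac{b_1k-\beta_1b_2}{\Delta}. \tag{9}$$
Thus $\rho_j,r_j,a_j,v_j$ and $\dot\rho_j=(v_j-\dot q_j)\cdot e_j$ are explicit rational functions of $k$. Define the polynomials
$$p_9(k)=\Delta^4F,\qquad p_{18}(k)=\Delta^8G .$$
Finally, put
$$\ell=(\bar C_1-\bar C_2)\,n^2+\Lambda\Bigl(\frac{b_2}{\lambda_1}\,n\cdot e_1+\frac{b_1}{\lambda_2}\,n\cdot e_2\Bigr),$$
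$$\Theta=\beta_1\beta_2\,(\beta_1b_2^2+\beta_2b_1^2)\;\ell\;(\lambda_2^2\beta_2^2\gamma_1^2-\lambda_1^2\beta_1^2\gamma_2^2).$$
Real or complex rates are called *regular* if $\Theta\ne0$.

**Lemma 5.** *For regular rates, $p_9$ has degree 9, has leading coefficient $-2\Lambda\ell$, and is coprime to $\Delta$. Also $\deg p_{18}\le18$. The solutions of (3) correspond bijectively to the distinct roots of $p_9$. The solutions of (2) correspond bijectively to the distinct common roots of $p_9$ and $p_{18}$. All these solutions have $r_1\times r_2\neq0$.*

*Proof.* Let $N_j=\Delta x_j$, and let $\kappa$ be a root of $\Delta$. Then
$$N_1(\kappa)N_1(-\kappa)=\beta_2(\beta_1b_2^2+\beta_2b_1^2)\ne0,\qquad \kappa N_2(\kappa)=\beta_1N_1(\kappa).$$
So both $x_j$ have simple poles at $\kappa$, and (7) has no solution with $k=\kappa$. Moreover
$$p_9(\kappa)=N_1(\kappa)^4\Bigl(\frac{\gamma_1^2}{\lambda_1^2}-\frac{\beta_1^2\gamma_2^2}{\beta_2^2\lambda_2^2}\Bigr)\ne0 .$$

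As $k\to\infty$ we have $r_j\to\lambda_jn$ and
$$v_1\to\bar C_1n+\frac{\lambda_2}{\lambda_1}b_2e_1+b_1e_2,\qquad v_2\to\bar C_2n+b_2e_1+\frac{\lambda_1}{\lambda_2}b_1e_2 . \tag{10}$$
Hence $n\cdot(v_1-v_2)\to\ell$. Since $a_1r_1-a_2r_2=-2\Lambda kn+O(1)$, we get
$$F=(v_1-v_2)\cdot(a_1r_1-a_2r_2)=-2\Lambda\ell k+O(1).$$
The quantity $a_1P+a_2r_2^2=(v_1-v_2)\cdot r_2$ is bounded, so $G=O(k^2)$. This proves the statements on degrees.

The vectors $r_1,r_2$ are dependent only if $x_1=x_2=0$. No solution of (7) has this property, because $(b_1,b_2)\ne(0,0)$. By Lemma 4, it remains only to exclude a solution of (3) with $x_1=x_2=0$.

At these ranges, $c_1=c_2$ has at most one solution $(\dot\rho_1,\dot\rho_2)$, since the vectors $q_j\times e_j$ are independent. That solution must be the limit (10). By continuity, it has
$$\xi=\lim_{k\to\infty}\frac F{2k}\,c_1=-\Lambda\ell\;n\times(\lambda_2b_2e_1+\lambda_1b_1e_2)\ne0 .\qquad∎$$

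## 3. The linear equation

If the geometry has no trivial solution, put $p=p_9$ and $d=9$.

If it has one, (7) shows that its parameter is $k_0=-B_1/h_2$. In this case let $p$ be the quotient of $p_9$ on division by $k-k_0$, and put $d=8$.

In both cases, for regular rates, the parameter of a nontrivial solution of (2) is a common root of $p$ and $p_{18}$.

Form the $(d-1)\times d$ matrix $M$ whose rows are the coefficient vectors, in the basis $1,k,\dots,k^{d-1}$, of the remainders
$$k^i\,p_{18}\bmod p,\qquad i=0,\dots,d-2 .$$
Let $M_i$ be the minor obtained by deleting the column of $k^i$. The linear equation is
$$\boxed{\,M_0\,k+M_1=0\,} \tag{11}$$
and the orbit is obtained by substituting $\hat k=-M_1/M_0$ in (9), (8) and (5).

**Lemma 6.** *For regular rates, every common root of $p$ and $p_{18}$ satisfies (11). If $\gcd(p,p_{18})$ has degree one, then $M_0\ne0$.*

*Proof.* A common root $\kappa$ gives the vector $(1,\kappa,\dots,\kappa^{d-1})\in\ker M$. If $M$ has rank less than $d-1$, all the $M_i$ vanish. Otherwise $\ker M$ is spanned by $(M_0,-M_1,M_2,\dots)$, so $M_0\ne0$ and $\kappa=-M_1/M_0$.

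A linear relation among the rows is a polynomial $g$ of degree at most $d-2$ such that $p$ divides $g\,p_{18}$. Then $p/\gcd(p,p_{18})$ divides $g$. If the gcd has degree one, this forces $g=0$, so the rank is $d-1$. ∎

The $M_i$ are polynomials in the rates and $1/\ell$. The functions $\rho_j(k)$ and $\dot\rho_j(k)$ are bounded at infinity, and each is a polynomial of degree at most 4 divided by $\Delta^2$. So, for a large enough integer $\nu$,
$$D=\Theta^\nu M_0\,(M_1^2+\beta_1\beta_2M_0^2)^2,\qquad R_j=D\,\rho_j(\hat k),\qquad V_j=D\,\dot\rho_j(\hat k) \tag{12}$$
are polynomials in the rates, after formal cancellation of denominators. They all vanish where $\Theta=0$, and also at regular rates with $M_0=0$.

**Proof of Theorem 1(a).** In the two cases just mentioned, (4) reads $0=0$. In every other case, Lemmas 5 and 6 show that a nontrivial solution has $k=\hat k$. ∎

## 4. The curve of exact rates

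We now fix $\beta$ and study the plane curve formed by those $\gamma$ for which (2) is solvable. We shall show that Keplerian orbits trace this curve only once, by finding an asymptote that belongs to a single branch.

Let $Z_j$ be the set of roots of $r_j^2$ as a polynomial in $\rho_j$. It consists of two distinct nonreal numbers.

**Lemma 7.** *For $\beta\in\mathbb C^2$ outside an algebraic curve:*

1. *$\beta_1\beta_2(\beta_1b_2^2+\beta_2b_1^2)\ne0$.*
2. *The curve $(\rho_1(k),\rho_2(k))$ avoids $(Z_1\cup\{0\})\times(Z_2\cup\{0\})$, except possibly for $(0,0)$. It also avoids $(0,0)$ if $B_1h_1+B_2h_2\ne0$.*
3. *As functions of $k$, each of $r_1^2,r_2^2$ has exactly four zeros, all simple.*

*Proof.* The polynomial $\beta_1b_2^2+\beta_2b_1^2$ has nonzero cubic part in $\beta$. This gives the first claim.

Eliminating $k$ from (7) gives
$$\beta_1\rho_1x_1+\beta_2\rho_2x_2+B_1x_1+B_2x_2=0 .$$
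At a point with a nonreal coordinate, this is a nontrivial condition on $\beta$. At $(0,0)$ it says $B_1h_1+B_2h_2=0$. This gives the second claim.

For $z\in Z_1$, the equation $\rho_1(k)=z$ is
$$(z-h_1)k^2+b_2k+\beta_2(B_1+\beta_1z)=0 .$$
Its discriminant is a nonzero polynomial in $\beta$. The case of $Z_2$ is symmetric. ∎

Call such a $\beta$ *general*. For general $\beta$, none of $r_1^2$, $r_2^2$, $r_1^2r_2^2$ is a square in $\mathbb C(k)$. Adjoining $s_1,s_2$ with $s_j^2=r_j^2$ therefore gives a field extension of degree 4. Let $\Gamma$ be its connected compact Riemann surface, and let $\iota$ be the involution $(s_1,s_2)\mapsto(-s_1,-s_2)$.

Define meromorphic functions on $\Gamma$ by
$$\tau=\frac{s_2}{s_1},\qquad A_j=\frac{\mu}{ks_j(s_1s_2+P)},$$
$$\phi_1=\frac{\Lambda k-C_1+\lambda_1A_1}{\rho_1},\qquad \phi_2=\frac{\Lambda k-C_2-\lambda_2A_2}{\rho_2}. \tag{13}$$
By Lemma 4 and (8), all but finitely many points $t\in\Gamma$ solve (2) for the rates $(\beta,\gamma)$ with $\gamma=\phi(t):=(\phi_1(t),\phi_2(t))$. Note that
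$$A_1=\tau A_2,\qquad \phi_2\circ\iota-\phi_2=\frac{2\lambda_2\mu}{k\rho_2s_2(s_1s_2+P)} . \tag{14}$$

By (A3), after exchanging the epochs if necessary, we may assume $q_1\cdot n\ne0$. We make this choice of labels once, before the construction of Section 3.

**Proposition 8.** *There is a general $\beta$ such that $\phi:\Gamma\to\mathbb P^1\times\mathbb P^1$ is birational onto its image, the functions $1,\phi_1,\phi_2$ are linearly independent, and the zeros of $\rho_1(k)$ are simple.*

*Proof.* We first choose $\beta_2$ large, and then choose $\beta_1$ outside a finite set. For large $\beta_2$, all but finitely many $\beta_1$ give a general $\beta$. We examine all points at which $\phi_1$ has a pole and $\phi_2$ is finite.

*Step 1: the zeros of $\rho_1$.* By (9),
$$\rho_1=\frac{h_1k^2-b_2k-\beta_2B_1}{\Delta}.$$
The roots $k_\pm$ of the numerator do not depend on $\beta_1$. By (7), the corresponding values of $\rho_2$ are $(h_1k_\pm-B_2)/\beta_2$, which do not depend on $\beta_1$ either. As $\beta_2\to\infty$,
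$$k_+\sim \beta_2h_2/h_1,\qquad \rho_2(k_+)\to h_2,\qquad (r_1,r_2)\to(q_1,\lambda_2n),$$
$$k_-\to -B_1/h_2,\qquad \rho_2(k_-)\to0,\qquad (r_1,r_2)\to(q_1,q_2).$$
In particular $k_+\ne k_-$ for large $\beta_2$. Both limiting pairs of vectors are real and independent. Hence $s_1$, $s_2$ and $s_1s_2\pm P$ have finite nonzero limits for every choice of signs. Over each of $k_\pm$ there are four points of $\Gamma$, and $k$ is a local coordinate at each.

Over $k_+$ we have $A_j\to0$. The numerator of $\phi_1$ is then nonzero for large $\beta_2$, because $\Lambda\ne0$. So $\phi_1$ has a simple pole at each of the four points.

Also $P\to\lambda_2\,q_1\cdot n\neq0$ over $k_+$. Since $s_1s_2\ne\pm P$, the quantity
$$s_2(s_1s_2+P)=s_1r_2^2+s_2P$$
takes four distinct values for the four choices of signs. Thus $\phi_2$ takes four distinct finite values over $k_+$. Let $\mathcal E$ be the set of these values. It does not depend on $\beta_1$, and its diameter tends to 0 as $\beta_2\to\infty$.

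Over $k_-$ we have $k\rho_2\to0$. By (14), the function $\phi_2\circ\iota-\phi_2$ either has a pole at these points or has modulus tending to infinity. So, for large $\beta_2$, two points exchanged by $\iota$ cannot both have $\phi_2\in\mathcal E$. At most two of the four points over $k_-$ therefore have $\phi_2\in\mathcal E$.

Fix such a large $\beta_2$.

*Step 2: the zeros of $s_1$.* Suppose that $s_1=0$ and $\phi_2=y\in\mathcal E$ at some point. There $\rho_1=z\in Z_1$, and $k$ and $\rho_2$ are finite. By (7) and (13),
$$k=-\frac{B_2+\beta_2\rho_2}{z-h_1},\qquad k^2\,r_2^2\,P^2\,(\Lambda k-C_2-y\rho_2)^2=\lambda_2^2\mu^2 .$$
Substituting the first equation in the second gives a polynomial equation in $\rho_2$ that does not involve $\beta_1$. It is not an identity, because its left side vanishes on $Z_2$. So it has finitely many solutions.

Each solution determines $\beta_1=(kx_2-B_1)/z$ by (7). Choose $\beta_1$ different from these finitely many values, for all $z\in Z_1$ and $y\in\mathcal E$, and such that $\beta$ is general. Then $\phi_2\notin\mathcal E$ at every zero of $s_1$.

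*Step 3: all other points.* Consider a point that is a zero of neither $\rho_1$ nor $s_1$, and at which $\phi_2$ is finite. We claim that $\phi_1$ is finite there.

If $k\ne\infty$ and $\Delta\ne0$, then $A_2$ is finite by (13). Hence $A_1=\tau A_2$ and $\phi_1$ are finite.

If $\Delta=0$, then $\rho_1,\rho_2,s_1,s_2$ all have simple poles. By (13), $A_2$ has at most a simple pole. The same is true of $A_1=\tau A_2$, so $\phi_1$ is finite.

If $k=\infty$, then $\rho_j=h_j\ne0$ and $\tau=\pm\lambda_2/\lambda_1+O(1/k)$. We use the identity
$$\rho_1\phi_1-\rho_2\phi_2=C_2-C_1+(\lambda_1\tau+\lambda_2)A_2 .$$
With the plus sign, $s_1s_2+P\to2\lambda_1\lambda_2n^2\ne0$, so $A_2\to0$. With the minus sign, $\lambda_1\tau+\lambda_2=O(1/k)$, while $A_2=O(k)$ because $\phi_2$ is finite. In both cases the right side is bounded. This proves the claim.

*Conclusion.* By Step 1, some $y\in\mathcal E$ is not a value of $\phi_2$ over $k_-$. By Steps 1–3, exactly one point of $\Gamma$ maps to $(\infty,y)$, and $\phi_1$ has a simple pole there. The map from $\Gamma$ to the normalization of its image thus has a fibre consisting of one unramified point. Its degree is therefore one.

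Suppose $l_0+l_1\phi_1+l_2\phi_2=0$ with constant $l_i$. The same point shows that $l_1=0$. Since $\phi_2$ is not constant, $l_0=l_2=0$ as well. ∎

## 5. Proof of Theorem 1(b) and (c)

Let $T$ be the set of $(\rho_1,s_1,\rho_2,s_2,k)\in\mathbb C^5$ such that
$$s_j^2=r_j^2,\qquad k\rho_1\rho_2s_1s_2(s_1s_2+P)\ne0,\qquad r_1\times r_2\ne0 .$$
It is an open subset of the product of two irreducible conics and a line, so it is irreducible.

By Lemma 4, each point of $T$ solves (2), with $a_j=A_j$, for exactly one value of the rates. These rates are regular functions on $T$, given by (7) and (13). The manifold $T_+$ is the set of real points of $T$ with $\rho_j>0$ and $s_j>0$.

Call $t\in T$ *good* if, at its rates,
$$\Theta\ne0,\qquad M_0\ne0,\qquad p_9'(k(t))\ne0 .$$
The good points form a Zariski open subset of $T$.

**Lemma 9.** *There is a good point.*

*Proof.* Take $\beta$ from Proposition 8. All but finitely many $t\in\Gamma$ are points of $T$, with rates $(\beta,\phi(t))$. Since $1,\phi_1,\phi_2$ are independent, only finitely many $t$ are mapped to any given line of the $\gamma$-plane. We discard finitely many $t$ at each of three stages.

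*Regularity.* For our $\beta$, the equation $\Theta=0$ defines three lines in the $\gamma$-plane. So we may assume that the rates of $t$ are regular.

*Other solutions.* By Lemmas 4 and 5, any solution of (2) for these rates gives a point $t'\in\Gamma$. By (8), $\phi_j(t')=\phi_j(t)$ for each $j$ with $\rho_j(t')\ne0$.

If both ranges of $t'$ are nonzero, birationality gives $t'=t$, apart from finitely many $t$. If exactly one range vanishes, then $t'$ belongs to a fixed finite set, and so $\phi(t)$ lies on one of finitely many lines. We may therefore assume that $t$ is the only nontrivial solution.

*Multiplicities.* For constant $\gamma$, and with $a_j$ given by (8), we have
$$F=r_1^2(a_1+\tau a_2)\,W,\qquad W:=a_1-\tau a_2=W_0+\gamma_1W_1+\gamma_2W_2 . \tag{15}$$
Here the $W_i\in\mathbb C(k,\tau)$ do not depend on $\gamma$, and
$$W_1=\rho_1/\lambda_1,\qquad W_2=\tau\rho_2/\lambda_2 .$$
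At a solution of (2), $k$ is a local coordinate on $\Gamma$, $W=0$, and $r_1^2(a_1+\tau a_2)=2a_1r_1^2\ne0$. The corresponding root of $p_9$ is thus multiple exactly when $W'=dW/dk$ vanishes there.

Suppose that $k(t)$ is a multiple root for infinitely many $t$. Then
$$W_0+\phi_1W_1+\phi_2W_2=0,\qquad W_0'+\phi_1W_1'+\phi_2W_2'=0$$
identically on $\Gamma$. The ratio $W_2/W_1$ is not constant, since $\tau\notin\mathbb C(k)$. So we can solve these two equations for $\phi_1,\phi_2$, and we find $\phi_2\in\mathbb C(k,\tau)$. Then $\phi_2\circ\iota=\phi_2$, contrary to (14). Hence we may assume that $k(t)$ is a simple root.

If there is a trivial solution, it is a point $t_0\in\Gamma$ independent of $\gamma$. The zeros of $\rho_1$ are simple, so $W_1'(t_0)\ne0$. Thus $k_0$ is a multiple root of $p_9$ only for $\gamma$ on one line, and we may assume that it is simple.

For the remaining $t$, Lemma 5 gives $\gcd(p,p_{18})=k-k(t)$. By Lemma 6, $M_0\ne0$. ∎

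**Proof of (b).** By Lemma 9, the points that are not good form a proper closed subvariety of the irreducible variety $T$. Near a point of $T_+$, the functions $(\rho_1,\rho_2,k)$ are holomorphic coordinates on $T$ and real coordinates on $T_+$. A nonzero holomorphic function vanishes only on a null set of real points. So almost every point of $T_+$ is good.

At a good point, $\hat k=k(t)$ by Lemma 6, and $\Delta(\hat k)\ne0$ by Lemma 5. Hence $D\ne0$ by (12). Uniqueness follows from (a). ∎

**Proof of (c).** Keep $d$ fixed when the data are perturbed. If $d=8$, discard the remainder in the division by $k-k_0$. Then $\hat k$ and the resulting states are real rational functions of all the data, with nonzero denominators at the data of a good point. This gives the error bound $O(\varepsilon)$.

The simple root $k(t)$ of $p_9$ continues to a root $k_\varepsilon$ of the perturbed polynomial, and $\hat k-k_\varepsilon=O(\varepsilon)$. By Taylor's formula,
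$$\hat k-\frac{p_9(\hat k)}{p_9'(\hat k)}=k_\varepsilon+O(\varepsilon^2).$$
Substituting in (9), (8) and (5) gives the last assertion. ∎

The constants in (c) depend on the pair; we claim no uniform bound on the conditioning.

**Remark.** The exceptional set in (b) cannot be removed. Take two Kepler pairs $(r_j,v_j)$ and $(r_j^*,v_j^*)$ in general position, and put $q_j=2r_j-r_j^*$ and $\dot q_j=2v_j-v_j^*$. The relative states of the second body are twice those of the first. So the two bodies have the same attributables, and the geometry is admissible.

## 6. Proof of Theorem 2

By Lemma 4, the set $\{c_1=c_2,\ r_1\times r_2\ne0\}$ is isomorphic to an open set $U\subset\mathbb C^9$, with coordinates $(r_1,r_2,a_1,a_2,k)$.

By condition 3 of that lemma, the subset $\{F=G=0\}$ of $U$ is parametrized injectively by an open subset of the irreducible 7-dimensional variety $\{(r_1,s_1,r_2,s_2,k):s_j^2=r_j^2\}$. The Kepler pairs correspond to its real points with $s_j>0$, and these are Zariski dense. So $X$ is irreducible of dimension 7, and $X\cap U=\{F=G=0\}$.

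The polynomial $F$ is irreducible, because $r_1^2$ and $r_2^2$ are coprime and their ratio is not a square.

An 8-dimensional component of $Y$ containing $X$ meets $U$ in the zero set of an irreducible polynomial $H(r_1,r_2,a_1,a_2,k)$. If $H$ is proportional to $F$, Lemma 5 gives the first alternative. Assume from now on that it is not. Then $H$ vanishes on $X\cap U$, but not identically on $\{F=0\}$.

We attach two integers to $H$. Let $N$ be its total degree in $(r_1,r_2,a_1,a_2)$. For the second, introduce Lagrange's coefficients
$$g=1/k,\qquad f=1-ga_1,\qquad \dot f=-a_1-fa_2 .$$
The functions $(r_1,v_1,f,\dot f,g)$ are birational coordinates, because
$$r_2=fr_1+gv_1,\qquad a_1=(1-f)/g,\qquad a_2=-(\dot f+a_1)/f .$$
Hence there is a unique $m\in\mathbb Z$ such that
$$H=g^{-m}\widetilde H,\qquad \widetilde H\in\mathbb C[r_1,v_1,f,f^{-1},\dot f,g],\qquad \widetilde H|_{g=0}\not\equiv0 . \tag{16}$$

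**Step 1: for generic data, $H=0$ has $2N+m$ distinct solutions in $U$.**

Restrict $H$ to the curve given by (8) and (9). We may treat the basis $(n,e_1,e_2)$ and the scalars $\lambda_j,b_j,\bar C_j,\beta_j,\gamma_j$ as independent generic parameters. Indeed, rescaling the basis does not change the family of curves, and after rescaling every generic real choice comes from real data. The restriction of $H$ is a rational function of $k$, with poles only at the two roots of $\Delta$ and at $\infty$.

The map sending the parameters and $k$ to the corresponding point of $U$ is a submersion. To see this, note that varying the basis moves $(r_1,r_2)$ freely, and varying $\bar C_j$ moves $a_j$ freely. So the pullback of the reduced hypersurface $H=0$ is reduced. In characteristic zero, it follows that for generic parameters the finite zeros of the restriction with $\Delta\neq0$ are simple.

At a root $\kappa$ of $\Delta$, the functions $(r_1,r_2,a_1,a_2)$ have simple poles, with residues
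$$(\eta_1e_1,\ \eta_2e_2,\ \eta_1\gamma_1/\lambda_1,\ -\eta_2\gamma_2/\lambda_2).$$
Here $\eta_j\ne0$ is the residue of $x_j$. As the parameters vary, these residues together with $\kappa$ fill a dense subset of $\mathbb C^9$. So $H$ generically has a pole of order exactly $N$ at each root of $\Delta$.

As $k\to\infty$, the vector $v_1$ has the limit (10), and (8) gives
$$r_1\to\lambda_1n,\qquad f\to\frac{\lambda_2}{\lambda_1},\qquad \dot f\to\frac{\bar C_2}{\lambda_1}-\frac{\bar C_1}{\lambda_2}.$$
These limits fill a dense subset of $\{g=0\}$. By (16), $H$ is generically asymptotic to a nonzero multiple of $k^m$.

Thus $\Delta^NH$ is a polynomial in $k$ of degree $2N+m$, with simple roots, and coprime to $\Delta$.

**Step 2: $N\ge8$.**

Choose a point of $U$ with $F=0$, $H\ne0$ and $G_0:=G+\mu^2\ne0$. Along the curve $t\mapsto(tr_1,tr_2,ta_1,ta_2,k)$ we have $F=0$ and $G=t^8G_0-\mu^2$. So the curve meets $X\cap U$ at eight distinct values of $t$. The restriction of $H$ is a nonzero polynomial of degree at most $N$ that vanishes at these values. Hence $N\ge8$.

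**Step 3: $N+m\ge10$.**

Choose a basis $o,w_1,w_2$ of $\mathbb C^3$ with
$$o^2=1,\qquad o\cdot w_j=w_j^2=0,\qquad w_1\cdot w_2=\theta\ne0 .$$
For constants $\sigma_1,\sigma_2,\alpha,\zeta$, consider the following curve in $U$, parametrized by $t\in\mathbb C\setminus\{0\}$:
$$s_j=1+\sigma_jt,\qquad r_j=s_jo+tw_j,\qquad a_1=\alpha s_2,\qquad a_2=\alpha s_1,\qquad k=\zeta\,\frac{1+t}{t}.$$
On this curve $r_j^2=s_j^2$, $P=s_1s_2+\theta t^2$ and $F=0$. Moreover
$$G=(\alpha\zeta\Psi)^2-\mu^2,\qquad \Psi(t)=\frac{(1+t)\,s_1s_2\,(2s_1s_2+\theta t^2)}{t}.$$
For general $\sigma_j$ and $\theta$, the rational function $\Psi$ has degree 5, with poles at $0$ and $\infty$. For general $\alpha\zeta$, the equations $\alpha\zeta\Psi=\pm\mu$ therefore have ten distinct solutions. The polynomial $H$ vanishes at all of them.

Next we check that $H$ does not vanish identically on a general such curve. At $t=1$, the Gram matrix of $(r_1,r_2)$ takes general values as $\sigma_1,\sigma_2,\theta$ vary. The group $O(3,\mathbb C)$ acts on the choices of basis, and it is transitive on pairs of vectors with a given nondegenerate Gram matrix. So the pairs $(r_1,r_2)$ at $t=1$ are dense in $\mathbb C^6$. As $\alpha$ and $\zeta$ are also free, the points at $t=1$ form an 8-dimensional subset of the irreducible hypersurface $\{F=0\}$. This subset is dense, so $H\ne0$ at a general one of these points.

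The restriction of $H$ to the curve is thus a nonzero Laurent polynomial in $t$. As $t\to\infty$, $k$ is bounded and $r_j,a_j$ are $O(t)$, so $H=O(t^N)$.

At $t=0$, the function $g$ has a simple zero and $f=1$. The functions $r_1$ and $\dot f$ are regular there. So is $v_1$, because $r_2-r_1=O(t)$. By (16), $H=O(t^{-m})$.

The exponents of the Laurent polynomial therefore lie between $-m$ and $N$. It has at least ten nonzero roots, so $N+m\ge10$.

Combining the three steps, the number of distinct solutions is at least
$$2N+m=N+(N+m)\ge18 .\qquad∎$$

## 7. Proof of Theorem 3

We use two published facts.

- If an irreducible complex plane curve has degree $\delta$, the monodromy group of its intersection points with a general line is $S_\delta$. This is Harris's uniform position lemma [8, Ch. III, §1].
- The monodromy group of a dominant, generically finite map of irreducible complex varieties equals the Galois group of the normal closure of its function field extension [9, §I].

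In our coordinates,
$$(q_1\times\dot q_1-q_2\times\dot q_2)\cdot n=-(B_1h_1+B_2h_2)\;n\cdot e_1\times e_2 .$$
So the hypothesis says that $B_1h_1+B_2h_2\ne0$. Fix a general $\beta$. By Lemma 7, the functions $\rho_1^2r_1^2$ and $\rho_2^2r_2^2$ of $k$ have no common zero.

Let $\Gamma_0$ be the double cover of the $k$-line with function field $\mathbb C(k,\tau)$. With the $W_i$ of (15), define
$$\psi=[W_0:W_1:W_2]:\Gamma_0\to\mathbb P^2 .$$

For each finite $k$ with $\Delta\neq0$, the quantity $F$ is a nonconstant polynomial in $\gamma$, since the coefficient of $\gamma_j^2$ is $\pm\rho_j^2r_j^2/\lambda_j^2$. Hence, for generic $\gamma$, the roots of $p_9$ avoid any prescribed finite set. Also, $a_1$ and $a_2$ have no common zero with $\rho_1\rho_2\ne0$, because by (8) such a zero confines $\gamma$ to a curve. By (15), exactly one zero of $W$ then lies over each root of $p_9$, and it has the same multiplicity.

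On the other hand, the pullback by $\psi$ of a generic line is reduced and avoids any prescribed finite set. It follows that $p_9$ has nine distinct roots, and that they correspond bijectively to the preimage of the line
$$\{y_0+\gamma_1y_1+\gamma_2y_2=0\}.$$
Let $\epsilon$ be the degree of $\psi$ onto its image. Then $\epsilon\cdot\deg\psi(\Gamma_0)=9$.

The number $\epsilon$ also divides the degree of the function $W_2/W_1$ on $\Gamma_0$. The square of this function is a constant multiple of
$$\frac{\Delta^4\rho_2^2r_2^2}{\Delta^4\rho_1^2r_1^2},$$
which is a quotient of coprime polynomials of degree 8 in $k$. So the square has degree 16 on $\Gamma_0$, and $W_2/W_1$ has degree 8. Thus $\epsilon$ divides both 8 and 9, and $\epsilon=1$.

The roots of $p_9$ therefore correspond to a general line section of an irreducible plane curve of degree 9. Their monodromy group is $S_9$ already when only $\gamma$ varies. So it is $S_9$ when all the rates vary, and this is the Galois group.

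For the last assertion, start from a good point of $T_+$. Its parameter $k$ is a simple root of $p_9$, so it continues to a real root for all nearby real rates. By continuity, the corresponding solution has $\rho_j>0$ and $a_1|r_1|=a_2|r_2|$. By Lemma 4, it is a Kepler pair for the gravitational parameter
$$ka_1|r_1|\bigl(|r_1||r_2|+P\bigr)>0 .$$
An equation valid on $T_+$ for every $\mu>0$ thus holds identically along one branch of the solutions. The monodromy is transitive, so it holds along all nine. ∎
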